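# Tree formula for the cumulants of a random neural network at fixed connectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the leading large-$N$ term of the connected correlation and response functions of all orders in a nonlinear random recurrent network, for a fixed realization of its synapses. The cumulant of order $n$ is a finite sum of trees whose vertices are single-neuron cumulants and whose edges are resolvents of the connectivity. Between $n$ distinct neurons it has size $O(N^{-(n-1)/2})$, and the formula has error $O(N^{-n/2})$. The proof is nonperturbative and holds at any coupling strength on any fixed time interval. It allows nonlinearities without symmetry, and non-Gaussian weights with reciprocal correlations, a variance profile and a low-rank mean. On such intervals, Wakhloo's Wick formula follows together with its first non-Gaussian correction.

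## I. Introduction

A standard model of strongly recurrent neural activity is the rate network

$$
\partial_t x_i=-x_i+\sum_{j=1}^N J_{ij}\phi(x_j)+\xi_i , \tag{1}
$$

with transfer function $\phi$, inputs $\xi_i$ and random couplings $J_{ij}$ of size $N^{-1/2}$. Dynamical mean-field theory replaces the recurrent input to each neuron by a self-consistent Gaussian process, and predicts chaos when the couplings are strong [1]. It does not say how given neurons co-vary in a given network.

Several recent works address this question. Shen and Hu [2] proposed a resolvent formula for the covariance matrix at fixed $J$. Wakhloo [3] derived it with diagrams for i.i.d. couplings and odd $\phi$, and found that higher moments and responses obey a Wick formula. Clark [4] obtained the covariance and the moment decomposition by a cavity method, and extended the covariance formula to nonzero mean activities.

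Two problems remain. First, connected correlations among three or more neurons fall inside the error term of the Wick formula. Their size has been estimated (see Ref. [4], and Ref. [5] for spiking networks), but to our knowledge their value has not been found. Second, the derivations do not control their remainders. Reference [3] estimates the terms of an infinite series one at a time, and Ref. [4] assumes stationarity, ergodicity and an exchange of limits.

Here we solve both problems on finite time intervals, for a wider class of networks. We switch on the couplings continuously and follow the exact cumulants. Up to a bounded error, they satisfy the same differential equation as a sum over trees.

Section II states the results. Section III introduces the tools, Sec. IV outlines the argument, and Sec. V gives the proof. Supporting estimates and an example are in the appendices.

## II. Summary of results

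Fix a time interval $(0,t_*]$. We write $\langle\cdot\rangle$ for the average over inputs and initial conditions at fixed $J$, and $\mathbb E$ for the average over $J$. We use $|\cdot|$ for the Frobenius norm and $\|\cdot\|$ for the operator norm. Constants $c$ are independent of $N$ and of all time arguments. We make three assumptions.

- **(A1)** The function $\phi$ and each of its derivatives are bounded.
- **(A2)** The $x_i(0)$ and $\xi_i$ are Gaussian, mutually independent, and independent of $J$. The covariance of $\xi_i$ is $G_i(t,s)+\rho_i\delta(t-s)$ with $G_i$ continuous. All means, the variances of $x_i(0)$, $G_i$ and $\rho_i$ are uniformly bounded. The noise may vanish.
- **(A3)** $J=A+X$, where $A$ is deterministic with $|A|\le c_0$ and $X$ is centered. The pairs $(X_{ij},X_{ji})$, $i\le j$, are independent, and $\mathbb E|\sqrt N X_{ij}|^p\le c_p$ for every $p$.

Set $S_{ij}=\mathbb E X_{ij}^2$, $Q_{ij}=\mathbb E X_{ij}X_{ji}$ for $i\ne j$, and $Q_{ii}=0$.

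The response field $\hat x_a(s)$ denotes the derivative at $\beta=0$ with respect to a *kick* $\beta\delta(\cdot-s)$ added to $\xi_a$. It acts on the average in which it appears, and the kick affects only times $t>s$. This is the $i\hat x$ of Ref. [3].

A *local field* $f_a$ is either $x_a(t)$, or a finite product of factors $g(x_a(t))$ and $\hat x_a(t)$ at arbitrary times, where each $g$ satisfies (A1). We abbreviate $\phi_a=\phi(x_a)$. Our objects are the cumulant tensors

$$
K(f_1,\dots,f_n)_{a_1\cdots a_n}=\kappa(f_{1,a_1},\dots,f_{n,a_n}),
$$

where $\kappa$ is defined from $\langle\cdot\rangle$ by the usual moment-cumulant formula.

The formula is built from $N$ independent neurons obeying

$$
\partial_t x_i=-x_i+\xi_i+\sum_jJ_{ij}m_j(t)+\int_0^t ds\,\Gamma_i(t,s)[\phi_i(s)-m_i(s)]+\eta_i , \tag{2}
$$

where the $\eta_i$ are independent centered Gaussian processes with covariances $\Delta_i(t,s)$. Denote their averages and cumulants by $\langle\cdot\rangle_0$ and $\kappa_0$. Let $C_{0,i}(t,s)=\kappa_0(\phi_i(t),\phi_i(s))$ and $R_{0,i}(t,s)=\langle\phi_i(t)\hat x_i(s)\rangle_0$. The *background* $(m,\Delta,\Gamma)$ is fixed by

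$$
m_i=\langle\phi_i\rangle_0,\qquad \Delta_i=\sum_jS_{ij}C_{0,j},\qquad \Gamma_i=\sum_jQ_{ij}R_{0,j}. \tag{3}
$$

These are the extended Plefka equations of Bravi, Sollich and Opper [6], with products of couplings replaced by their covariances. They have a unique bounded solution for every $J$ (Appendix B).

We treat $C_0,R_0,\Delta,\Gamma$ as operators in site and time that are diagonal in the site, and we let $J$ act instantaneously. Put $\tilde J=J-\Gamma$ and $\Phi=(\hat x,\phi)$. The *propagator* $P$ is the operator on the two components of $\Phi$ with $P_{\phi\phi}=0$ and

$$
\begin{aligned}
P_{\hat x\phi}&=P_{\phi\hat x}^\top=(1-\tilde JR_0)^{-1}\tilde J,\\
P_{\hat x\hat x}&=(1-\tilde JR_0)^{-1}\,(\tilde JC_0\tilde J^\top-\Delta)\,(1-\tilde JR_0)^{-\top}.
\end{aligned}\tag{4}
$$

The inverses exist because $R_0$ and $\Gamma$ are bounded and causal.

Now place the labeled fields $f_1,\dots,f_n$ on the vertices of a tree, so that every vertex without a field has at least three edges. A vertex may carry several fields. There are finitely many such trees, and we evaluate each as follows.

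1. A vertex has a site index $i$, which must equal $a_\mu$ for every field $f_\mu$ that it carries.
2. It contributes the cumulant $\kappa_0$ of those fields and of one $\Phi_i$ for each incident edge.
3. Each edge contributes $P$.
4. The remaining sites, components and times are summed or integrated without restriction.

Let $\mathcal T(f_1,\dots,f_n)$ be the sum over all these trees.

**Theorem.** *Assume (A1)–(A3). There is a constant $M$ such that the event $\Omega=\{\|J\|\le M\}$ has probability $1-O(N^{-q})$ for every $q$, and the following holds. For every $n\ge1$ and all local fields $f_1,\dots,f_n$,*

$$
\mathbb E\,\mathbf 1_\Omega\,\big|K(f_1,\dots,f_n)-\mathcal T(f_1,\dots,f_n)\big|^2\le c. \tag{5}
$$

*For $n\ge2$, moreover, $|K(f_1,\dots,f_n)|^2\le cN$ on $\Omega$.*

Suppose the neurons form a fixed number of populations with sizes proportional to $N$, and the model is invariant in law under permutations within populations. An entry with $r$ distinct indices then has at least a constant times $N^r$ copies with the same distribution. For $n\geq2$, the theorem therefore gives, in root mean square on $\Omega$,

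$$
K_{a_1\cdots a_n}=O(N^{-(r-1)/2}),\qquad K_{a_1\cdots a_n}=\mathcal T_{a_1\cdots a_n}+O(N^{-r/2}). \tag{6}
$$

Appendix D shows that the first size is attained, and that the constant in Eq. (5) cannot in general be replaced by $o(1)$.

We begin with $n=2$, where $\mathcal T(f_1,f_2)=\kappa_0(f_1,f_2)+\kappa_0(f_1,\Phi)P\kappa_0(\Phi,f_2)$. The response $R=\mathcal T(\phi,\hat x)$ and the covariance $C=\mathcal T(\phi,\phi)$ are

$$
\begin{aligned}
R&=(1-R_0\tilde J)^{-1}R_0,\\
C&=(1-R_0\tilde J)^{-1}(C_0-R_0\Delta R_0^\top)(1-R_0\tilde J)^{-\top}.
\end{aligned}\tag{7}
$$

The setting of Ref. [3] has centered i.i.d. couplings of variance $\sigma^2/N$, odd $\phi$, and centered, identically distributed inputs and initial conditions. There $m=0$, $\Gamma=0$ and $\Delta=\sigma^2C_0$, and Eq. (7) is the time-domain form of the Shen–Hu formula. Reciprocal correlations enter through the memory kernel $\Gamma$. A nonzero $m$ makes $R_0$ and $C_0$ depend on the neuron.

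For higher orders it is convenient to define a dressed field at site $i$,

$$
\bar f_a^{\,i}=\delta_{ai}f_i+[\kappa_0(f,\Phi)P]_{ai}\cdot\Phi_i .
$$

For example, $\bar\phi_a^{\,i}=(1+R\tilde J)_{ai}\phi_i+(C\tilde J^\top-R\Delta)_{ai}\hat x_i$, with time integrals implied. Suppressing the indices $a_\mu$, we have

$$
\mathcal T(f_1,f_2,f_3)=\sum_i\kappa_0(\bar f_1^{\,i},\bar f_2^{\,i},\bar f_3^{\,i}), \tag{8}
$$

$$
\begin{aligned}
\mathcal T(f_1,\dots,f_4)={}&\sum_i\kappa_0(\bar f_1^{\,i},\bar f_2^{\,i},\bar f_3^{\,i},\bar f_4^{\,i})\\
&+\sum_{ij}\kappa_0(\bar f_1^{\,i},\bar f_2^{\,i},\Phi_i)P_{ij}\,\kappa_0(\Phi_j,\bar f_3^{\,j},\bar f_4^{\,j})+\text{two other pairings}.
\end{aligned}\tag{9}
$$

Finally, return to the setting of Ref. [3]. Take an even number $n$ of fields at distinct sites, each odd under $(x,\hat x)\to(-x,-\hat x)$. Cumulants of odd order vanish, so only the first line of Eq. (9) survives. By Eq. (6), a product of $k$ cumulants in the expansion of $\langle f_1\cdots f_n\rangle$ is $O(N^{-(n-k)/2})$ in probability. For a set $B$ of fields, let $\mathrm{Wick}(B)$ be the sum over its pairings of products of exact two-point functions. Then, in probability,

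$$
\langle f_1\cdots f_n\rangle=\mathrm{Wick}(f_1,\dots,f_n)+\sum_{B:\ \#B=4}\mathcal T(B)\,\mathrm{Wick}(B^c)+O(N^{-n/4-1}). \tag{10}
$$

Reference [3] gives the first term, with error $O(N^{-n/4-1/2})$. That result, with its explicit two-point functions, follows on replacing each exact two-point function by $\mathcal T$.

All these statements take $N\to\infty$ at fixed $t_*$, and the constants grow with $t_*$. The stationary formulas of Refs. [2–4] arise if the single-site kernels are taken to be time-translation invariant. We do not prove that the long-time and large-$N$ limits commute.

## III. Setup

### A. Variation formula

Every network used below has the form

$$
\partial_tx_i=-x_i+\xi_i+\sum_jW_{ij}\phi_j+h_i+\int_0^tds\,\gamma_i(t,s)\phi_i(s)+\zeta_i , \tag{11}
$$

where the $\zeta_i$ are independent centered Gaussian processes with continuous covariances $d_i(t,s)$. Causal kernels such as $\gamma_i$ are set to zero for $s\geq t$.

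By variation of constants, a small extra drift $v_i(t)$ changes an observable by the sum and integral of $v_i(t)$ times its derivative with respect to a kick at $(i,t)$. Our drifts depend only on times up to $t$, so this kick does not affect them. By Price's theorem [7], a change of covariance acts through half the second kick derivative. Thus a variation of $(W,h,\gamma,d)$ gives $\delta\langle F\rangle=\langle F\,\delta H\rangle$ for every product $F$ of local fields, including $F=1$, where

$$
\delta H=\sum_{ij}\int\hat x_i\,\delta W_{ij}\,\phi_j+\sum_i\int\hat x_i\,\delta h_i+\sum_i\iint\Big[\hat x_i\,\delta\gamma_i\,\phi_i+\tfrac12\hat x_i\,\delta d_i\,\hat x_i\Big]. \tag{12}
$$

Differentiating the cumulant generating function gives, for any list $B$ of fields,

$$
\delta\kappa(B)=\kappa(B,\delta H). \tag{13}
$$

We also use the product rule

$$
\kappa(B,uv)=\kappa(B,u,v)+\sum_{B_1\sqcup B_2=B}\kappa(B_1,u)\,\kappa(B_2,v). \tag{14}
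$$

A cumulant containing only response fields is zero.

### B. Tensor norms

Splitting the indices of a tensor $Z$ into two nonempty groups turns it into a matrix. Let $\|Z\|_*$ be the largest operator norm of these matrices. For a vector, let $\|Z\|_*=\max_i|Z_i|$. Then $|Z|\le\sqrt N\|Z\|_*$, and fixing the value of one index leaves a tensor of Frobenius norm at most $\|Z\|_*$.

We use three operations.

- *Contraction* sums over one index shared by $Z$ and $Z'$, each of which has at least two indices.
- *Gluing* identifies an index of $Z$ with an index of $Z'$, without summing.
- *Merging* sets two indices of $Z$ equal, without summing.

The first two give tensors of norm at most $\|Z\|_*\|Z'\|_*$, and the third does not increase $\|Z\|_*$ (Appendix A).

For a tensor depending on $J$ and on time arguments, put

$$
\|Z\|_\Omega=\sup_{\text{times}}\big(\mathbb E\,\mathbf 1_\Omega|Z|^2\big)^{1/2}.
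$$

We write $Z\approx Z'$ if $\|Z-Z'\|_\Omega\le c$. The constant $M$ is chosen in Appendix C.

### C. Interpolating network

For any network, collect the single-neuron moments into

$$
y=\big(\langle\phi_i(t)\rangle,\ \langle\phi_i(t)\phi_i(s)\rangle,\ \langle\phi_i(t)\hat x_i(s)\rangle\big).
$$

The right-hand sides of Eq. (3) assign a background to each $y$. Let $(m',\Delta',\Gamma')$ be the background assigned to the moments of the *true* network, Eq. (1). For $0\le\varepsilon\le1$, consider

$$
\begin{aligned}
\partial_tx_i={}&-x_i+\xi_i+\sum_jJ_{ij}m'_j+\varepsilon\sum_jJ_{ij}(\phi_j-m'_j)\\
&+(1-\varepsilon^2)\int_0^tds\,\Gamma'_i(t,s)[\phi_i(s)-m'_i(s)]+\sqrt{1-\varepsilon^2}\,\eta'_i ,
\end{aligned}\tag{15}
$$

where $\eta'_i$ has covariance $\Delta'_i$. Denote its cumulants by $K^\varepsilon$, its moments by $y^\varepsilon$, and the background assigned to $y^\varepsilon$ by $(m^\varepsilon,\Delta^\varepsilon,\Gamma^\varepsilon)$. At $\varepsilon=1$ this is Eq. (1). At $\varepsilon=0$ it is Eq. (2) with the primed background. All estimates below are uniform in $\varepsilon$.

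Define an operator on the components $(\hat x,\phi)$ by

$$
V_\varepsilon=\begin{pmatrix}-\varepsilon^2\Delta&\varepsilon J-\varepsilon^2\Gamma\\(\varepsilon J-\varepsilon^2\Gamma)^\top&0\end{pmatrix},
$$

and define $V'_\varepsilon$ in the same way with primes. A dot denotes $\partial_\varepsilon$. Equations (12)–(14) give the exact identity

$$
\begin{aligned}
\dot K^\varepsilon(B)={}&\tfrac12\sum_{\substack{B_1\sqcup B_2=B\\B_1,B_2\ne\emptyset}}K^\varepsilon(B_1,\Phi)\,\dot V'_\varepsilon\,K^\varepsilon(\Phi,B_2)\\
&+K^\varepsilon(B,\hat x)(J-2\varepsilon\Gamma')(m^\varepsilon-m')+L(B),
\end{aligned}\tag{16}
$$

where the *loop term* is

$$
\begin{aligned}
L(B)={}&\sum_{ij}\int dt\,J_{ij}K^\varepsilon(B,\hat x_i(t),\phi_j(t))\\
&-\varepsilon\sum_i\iint\big[\Delta'_iK^\varepsilon(B,\hat x_i,\hat x_i)+2\Gamma'_iK^\varepsilon(B,\hat x_i,\phi_i)\big].
\end{aligned}\tag{17}
$$

## IV. Sketch of the proof

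The first line of Eq. (16) joins two cumulants by an edge, so on its own it generates trees. The main task is to show that the second line has bounded Frobenius norm.

We first show that the cumulant tensors are bounded in $\|\cdot\|_*$, and we describe their derivatives with respect to $J$. These bounds allow us to integrate by parts in $J_{ij}$ in Eq. (17), with an error that is small for the given $J$ and not only on average. Most of the resulting terms are bounded. The others cancel the second line of Eq. (17), up to the change of the background along the interpolation. This is a nonperturbative version of the cancellation of rainbows and bubbles found in Ref. [3].

For a single field, the first line of Eq. (16) is absent. This shows that the background changes very little. Gronwall's inequality then compares $K^\varepsilon$ with the tree sum at every order.

## V. Proof

### A. Bounds on the cumulants

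**Lemma 1.** *Suppose that $\|W\|$, $\gamma_i$ and $d_i$ in Eq. (11) are bounded. Then every cumulant tensor of local fields, except the vector $\langle x\rangle$, satisfies $\|K\|_*\le c$, independently of $h$.*

*Proof.* Integrating Eq. (11) gives

$$
x(t)=u(t)+\int_0^tdr\,\Lambda(t,r)\phi(x(r)),\qquad\|\Lambda(t,r)\|\le c,
$$

where $u$ contains the initial condition, inputs and kicks. Let $Z_k$ be the tensor of $k$th derivatives of $x_a(t)$ with respect to kicks at sites $i_1,\dots,i_k$ and fixed times. The corresponding derivative of $u$ has norm at most one for $k=1$ and vanishes for $k>1$.

The $k$th derivative of $g(x_a)$ is a sum of terms $g^{(p)}(x_a)Z_{k_1}\cdots Z_{k_p}$, glued along $a$, with $k_1+\dots+k_p=k$. The only term containing $Z_k$ is linear in it. Induction on $k$ and Gronwall's inequality give $\|Z_k\|_*\le c$ for every realization of the noise. The same bound follows for the derivatives of $g(x_a)$.

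We now use the forest formula [8,9]. For smooth functionals $F_\mu$ of a Gaussian process $u$ with covariance $\mathcal G$, it states that

$$
\kappa(F_1,\dots,F_n)=\sum_{\mathfrak t}\int_{[0,1]^{n-1}}d\theta\,\Big\langle\prod_{(\mu\nu)\in\mathfrak t}(\nabla_\mu\cdot\mathcal G\nabla_\nu)\prod_\mu F_\mu(u^\mu)\Big\rangle_\theta . \tag{18}
$$

The sum is over trees $\mathfrak t$ on $\{1,\dots,n\}$, with one parameter $\theta$ per edge. The $u^\mu$ are jointly Gaussian copies of $u$. The cross-covariance of $u^\mu$ and $u^\nu$ is $\mathcal G$ times the smallest parameter on the path from $\mu$ to $\nu$.

A change of initial condition is a kick at time zero. So each edge in Eq. (18) contracts two kick indices through a diagonal matrix with bounded entries, integrated against a finite measure on the two times. If each $F_\mu$ is $x$ or $g(x)$, the integrand is a contraction of bounded tensors along a tree, and is therefore bounded. Response fields add kick derivatives, which leave this structure unchanged. Averaging does not increase the norm.

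It remains to treat local fields that are products. By the Leonov–Shiryaev formula [10], their cumulant is a sum of products of cumulants of the individual factors, taken over the partitions that connect all the fields. Each product is obtained by gluing and merging. Any first-order cumulant in it is the mean of a bounded function or of $\hat x$. ∎

Applied to Eq. (1), the lemma shows that $\Delta'$ and $\Gamma'$ are bounded on $\Omega$, because $S$ and $Q$ have bounded absolute row sums. It therefore applies to Eq. (15) as well.

### B. Dependence on the couplings

Call a tensor *admissible* if it is built by contraction, gluing, merging, linear combination and time integration from the following:

- the identity and the matrices $J$, $S$, $Q$;
- the vectors $\Gamma'(t,s)$;
- the cumulant tensors $K^\varepsilon$ and $K=K^1$, other than $\langle x\rangle$.

Admissible tensors satisfy $\|Z\|_*\le c$ on $\Omega$. We write $\partial_{kl}$ for the total derivative in $J_{kl}$, including the dependence of the primed background on $J$.

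**Lemma 2.** *Let $Z$ be admissible, and let $\partial$ be a derivative of fixed positive order in $J_{kl}$ and $J_{lk}$. As a tensor with two further indices $k,l$, the derivative $\partial Z$ is a finite sum of time integrals of terms*

$$
Y_{\cdots kl}\qquad\text{or}\qquad Y'_{\cdots k}\,Y''_{\cdots l}, \tag{19}
$$

*where $Y,Y',Y''$ are admissible and the dots share out the indices of $Z$.*

*Proof.* Consider first derivatives. We have $\partial_{kl}J_{ab}=\delta_{ak}\delta_{bl}$. For the true network, $\partial_{kl}K(B)=\int\kappa(B,\hat x_k\phi_l)$, which has the required form by Eq. (14).

Each factor in Eq. (19) carries $k$ or $l$. Any other index of that factor may therefore be contracted. Merging two indices that lie in different factors glues those factors. By the Leibniz rule, the form (19) is thus preserved by all the operations. The same observation gives this form for the derivatives of $m'$, $\Delta'$, $\Gamma'$ and

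$$
h=(1-\varepsilon)Jm'-(1-\varepsilon^2)\Gamma'm'.
$$

For the interpolating network, Eq. (13) gives

$$
\begin{aligned}
\partial_{kl}K^\varepsilon(B)={}&\varepsilon\int\kappa(B,\hat x_k\phi_l)+\sum_a\int K^\varepsilon(B,\hat x_a)\,\partial_{kl}h_a\\
&+(1-\varepsilon^2)\sum_a\iint\Big[K^\varepsilon(B,\hat x_a\phi_a)\,\partial_{kl}\Gamma'_a+\tfrac12K^\varepsilon(B,\hat x_a\hat x_a)\,\partial_{kl}\Delta'_a\Big],
\end{aligned}\tag{20}
$$

which is again of the required form. For higher derivatives, iterate, and then glue or merge the repeated copies of $k$ and of $l$. ∎

Let $U$ be admissible, with indices $i,j$ and a nonempty set $B$ of further indices. We regard $U_{ij}$ as a tensor in the indices $B$. Lemma 2 and Sec. III B give, on $\Omega$,

$$
\sum_{ij}|U_{ij}|^2\le cN,\qquad\sum_{ijkl}|\partial U_{ij}|^2\le cN^2,\qquad|U_{ij}|+|\partial U_{ij}|\le c. \tag{21}
$$

Now set $(k,l)=(i,j)$. Every term $Z_{ij}$ of $\partial U_{ij}$ becomes $Y_{Bij}$ or $Y'_{B_1i}Y''_{B_2j}$, with $B_1\sqcup B_2=B$. Call it *exceptional* if it has the second form and $B_1$ or $B_2$ is empty. For any matrix $w$, on $\Omega$,

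$$
\Big|\sum_{ij}w_{ij}Z_{ij}\Big|\le
\begin{cases}c\,|w|&\text{if $Z$ is not exceptional},\\ c\sqrt N\,\|w\|&\text{if $Z$ is exceptional}.\end{cases} \tag{22}
$$

In the first case, $Z$ is a bounded map from the pair $(i,j)$ to $B$. In the second, if $B_2=\emptyset$, we apply the bounded map $Y'$ to the vector $wY''$, whose length is at most $c\sqrt N\|w\|$. The case $B_1=\emptyset$ is symmetric.

### C. Cancellation of the loop term

The following integration-by-parts rule is proved in Appendix C from Eqs. (21) and (22).

**Lemma 3.** *For $U$ as above,*

$$
\sum_{ij}X_{ij}U_{ij}\approx\sum_{ij}\big(S_{ij}\partial_{ij}+Q_{ij}\partial_{ji}\big)U_{ij}.
$$

We apply it to $U_{ij}=K^\varepsilon(B,\hat x_i(t),\phi_j(t))$.

**Lemma 4.** *For every nonempty list $B$ of local fields,*

$$
L(B)\approx\varepsilon\sum_i\iint\big[(\Delta^\varepsilon_i-\Delta'_i)K^\varepsilon(B,\hat x_i,\hat x_i)+2(\Gamma^\varepsilon_i-\Gamma'_i)K^\varepsilon(B,\hat x_i,\phi_i)\big]. \tag{23}
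$$

*Proof.* The mean coupling contributes $|\sum_{ij}A_{ij}U_{ij}|\le|A|\,\|U\|_*\le c$. For the random part we use Lemma 3. Since $|S|,|Q|\le c$, Eq. (22) shows that only exceptional terms matter.

A term is not exceptional if one of its factors contains both $i$ and $j$. This disposes of all terms of Eq. (20), applied to $U_{ij}$, except the first. Expand the first term by Eq. (14). For the derivative $\partial_{ij}$, the only products in which no factor contains both indices are

$$
\varepsilon\int ds\,K^\varepsilon(B_1,\hat x_i(t),\hat x_i(s))\,K^\varepsilon(B_2,\phi_j(t),\phi_j(s)).
$$

These vanish if $B_1=\emptyset$, so the only exceptional one has $B_2=\emptyset$. Summing it against $S_{ij}$ gives $\varepsilon\sum_i\int ds\,\Delta_i^\varepsilon(t,s)K^\varepsilon(B,\hat x_i(t),\hat x_i(s))$.

For the derivative $\partial_{ji}$, the corresponding products are

$$
\varepsilon\int ds\,K^\varepsilon(B_1,\hat x_i(t),\phi_i(s))\,K^\varepsilon(B_2,\phi_j(t),\hat x_j(s)).
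$$

Sum against $Q_{ij}$ and integrate over $t$. The case $B_2=\emptyset$ gives $\varepsilon\sum_i\iint\Gamma_i^\varepsilon K^\varepsilon(B,\hat x_i,\phi_i)$. The case $B_1=\emptyset$ gives the same expression after exchanging $(i,t)$ with $(j,s)$, because $Q$ is symmetric. Subtracting the second line of Eq. (17) proves the claim. ∎

### D. The background

On $\Omega$, the background is a Lipschitz function of $y$ in the Euclidean norm, since $\|S\|,\|Q\|\le c$ and the moments are bounded. Lemmas 1 and 4 therefore bound the second line of Eq. (16), in the norm $\|\cdot\|_\Omega$, by

$$
c\,\big(1+\|y^\varepsilon-y^1\|_\Omega\big). \tag{24}
$$

Take $B$ to consist of one of the local fields $\phi(t)$, $\phi(t)\phi(s)$ or $\phi(t)\hat x(s)$. The first line of Eq. (16) is then absent. Integrating backward from $\varepsilon=1$ gives

$$
\|y^\varepsilon-y^1\|_\Omega\le c+c\int_\varepsilon^1d\varepsilon'\,\|y^{\varepsilon'}-y^1\|_\Omega .
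$$

By Gronwall's inequality, $y^\varepsilon\approx y^1$. Thus the second line of Eq. (16) is $\approx0$ for every $B$.

Let $\mathcal M(y)$ be the moments of Eq. (2) in the background assigned to $y$, and let $y_0=\mathcal M(y_0)$ be the solution of Eq. (3). By construction $y^0=\mathcal M(y^1)$, so $y^1\approx\mathcal M(y^1)$. Write $\|\cdot\|_t$ for the norm $\|\cdot\|_\Omega$ restricted to time arguments at most $t$. The Lipschitz estimate (B1) gives

$$
\|y^1-y_0\|_t\le c+c\int_0^tdr\,\|y^1-y_0\|_r .
$$

Hence $y^1\approx y_0$, and

$$
(m',\Delta',\Gamma')\approx(m,\Delta,\Gamma). \tag{25}
$$

The operator $\dot V'_\varepsilon-\dot V_\varepsilon$ is diagonal in the site. Its contribution to Eq. (16) pairs the vectors $\Delta'-\Delta$ and $\Gamma'-\Gamma$ with two bounded tensors glued along that site. By Eq. (25), this contribution is $\approx0$. We conclude that

$$
\dot K^\varepsilon(B)\approx\tfrac12\sum_{\substack{B_1\sqcup B_2=B\\B_1,B_2\ne\emptyset}}K^\varepsilon(B_1,\Phi)\,\dot V_\varepsilon\,K^\varepsilon(\Phi,B_2). \tag{26}
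$$

### E. Resummation

Define

$$
\chi=\kappa_0(\Phi,\Phi)=\begin{pmatrix}0&R_0^\top\\R_0&C_0\end{pmatrix},\qquad P_\varepsilon=V_\varepsilon+V_\varepsilon\chi V_\varepsilon+V_\varepsilon\chi V_\varepsilon\chi V_\varepsilon+\cdots,
$$

and put $\tilde J_\varepsilon=\varepsilon J-\varepsilon^2\Gamma$. Because of the zero blocks in $\chi$ and $V_\varepsilon$, the $\phi\phi$ block of $P_\varepsilon$ vanishes. The $\hat x\phi$ and $\hat x\hat x$ blocks are, respectively,

$$
\sum_{p\ge0}(\tilde J_\varepsilon R_0)^p\tilde J_\varepsilon,\qquad
\sum_{p,q\ge0}(\tilde J_\varepsilon R_0)^p\big(\tilde J_\varepsilon C_0\tilde J_\varepsilon^\top-\varepsilon^2\Delta\big)(R_0^\top\tilde J_\varepsilon^\top)^q .
$$

Time ordering bounds the kernel of the $p$th power by $c^p/(p-1)!$ in operator norm on $\Omega$. The series and their $\varepsilon$ derivatives therefore converge absolutely. We have $P_0=0$, and $P_1$ is the propagator of Eq. (4).

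Let $\mathcal T^\varepsilon$ be the tree sum with edges $P_\varepsilon$. Its vertices are diagonal tensors, bounded by Lemma 1. The contraction rule then gives $\|\mathcal T^\varepsilon(B)\|_*\le c$ on $\Omega$ whenever $B$ has at least two fields.

Expanding each $P_\varepsilon$ expresses $\mathcal T^\varepsilon$ as a sum over trees with edges $V_\varepsilon$, in which every vertex with fewer than two edges carries a field. All leaves are labeled, so there are no symmetry factors. Differentiating in $\varepsilon$ marks one edge. Cutting that edge leaves two trees of the same kind, each with a nonempty subset of $B$ and one new field $\Phi$. Every such pair of trees arises exactly once. Therefore

$$
\dot{\mathcal T}^\varepsilon(B)=\tfrac12\sum_{\substack{B_1\sqcup B_2=B\\B_1,B_2\ne\emptyset}}\mathcal T^\varepsilon(B_1,\Phi)\,\dot V_\varepsilon\,\mathcal T^\varepsilon(\Phi,B_2). \tag{27}
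$$

Set $\mathcal E^\varepsilon=K^\varepsilon-\mathcal T^\varepsilon$. At $\varepsilon=0$, both tensors are diagonal. Their entries are cumulants of Eq. (2) in the backgrounds assigned to $y^1$ and $y_0$. Since $y^1\approx y_0$, Eq. (B1) gives $\mathcal E^0\approx0$. Subtracting Eq. (27) from Eq. (26) gives

$$
\dot{\mathcal E}^\varepsilon(B)\approx\tfrac12\sum\Big[\mathcal E^\varepsilon(B_1,\Phi)\dot V_\varepsilon K^\varepsilon(\Phi,B_2)+\mathcal T^\varepsilon(B_1,\Phi)\dot V_\varepsilon\mathcal E^\varepsilon(\Phi,B_2)\Big].
$$

In each term, $\mathcal E^\varepsilon$ has at most as many fields as $B$, and a bounded operator acts on one of its indices.

Let $e(\varepsilon)$ be the largest value of $\|\mathcal E^\varepsilon(B)\|_\Omega$ over lists of at most $n$ fields chosen from $f_1,\dots,f_n,\phi,\hat x$. It is bounded in $\varepsilon$ for each $N$, and we have shown that

$$
e(\varepsilon)\le c+c\int_0^\varepsilon d\varepsilon'\,e(\varepsilon').
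$$

Thus $e(1)\le c$, which is Eq. (5). The last claim of the theorem follows from Lemma 1 and $|K|\le\sqrt N\|K\|_*$. ∎

## VI. Conclusion

On finite time intervals, the cumulants and responses of a random rate network at fixed connectivity are given by a finite sum of trees, with a bounded error in Frobenius norm at every order. The covariance formula and the Wick formula follow from the two-point case and the size estimate in Eq. (6). The trees with three or more fields give the connected correlations that those formulas leave undetermined.

Several earlier ideas enter the argument. Expansion around a mean-field solution at fixed disorder goes back to Thouless, Anderson and Palmer [11], and the interpolation follows Plefka [12] and Refs. [3,6]. Equation (27) is a Hamilton–Jacobi equation for the generating function. Such equations generate tree expansions [8], and their approximate versions have been used for disordered systems [13]. The tensor bounds are in the spirit of Mingo and Speicher [14]. Clark [4] derived the bounded Frobenius error for the covariance matrix by the cavity method, and Shen and Hu [2] proposed an ansatz for partially symmetric couplings.

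Ocker et al. [15] developed tree and loop expansions for spiking networks around a deterministic rate. Here the input fluctuations are of order one and are absorbed into the vertices. On the rigorous side, Arnese and Hu [16] proved that fixed sets of spins in a related asymmetric model decouple at rate $N^{-1/2}$. Equation (6) resolves the correlations at and below that scale for Eq. (1).

The main open problem is to make the constants uniform in time in the chaotic phase. Our proof uses pathwise derivatives, which can grow exponentially there, so uniformity would require decay of the averaged responses. Strongly balanced networks, whose mean weights are of order $N^{-1/2}$, also lie outside assumption (A3).

## Appendix A: Tensor rules

Consider the contraction of $Z$ and $Z'$ over an index $u$. Split their free indices as $I_1\sqcup I_2$ and $I'_1\sqcup I'_2$, and regard the result as a map from $(I_1,I'_1)$ to $(I_2,I'_2)$.

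If $I_1$ and $I'_2$ are nonempty, first apply $Z$ as a map from $I_1$ to $(I_2,u)$, and then apply $Z'$ as a map from $(u,I'_1)$ to $I'_2$. At each step the other indices are left unchanged. The norm is at most $\|Z\|_*\|Z'\|_*$. If $I_1$ or $I'_2$ is empty, then $I'_1$ and $I_2$ are both nonempty, and we exchange the roles of $Z$ and $Z'$.

Gluing is contraction of both tensors with the diagonal tensor $\delta_{uvw}$, which has norm one. Gluing to a vector is multiplication by a diagonal matrix. Merging composes a matrix form of $Z$ with the isometry $e_u\mapsto e_u\otimes e_u$. If $Z$ is a matrix, merging takes its diagonal, whose entries are at most $\|Z\|$ in absolute value.

## Appendix B: The single-site equations

Let $y$ and $y'$ be bounded moment vectors, and let $\kappa^y(B)$ be the vector of single-site cumulants of Eq. (2) in the background assigned to $y$. We claim that

$$
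\|\kappa^y(B)-\kappa^{y'}(B)\|_t\le c\int_0^tdr\,\|y-y'\|_r . \tag{B1}
$$

To see this, interpolate linearly between the two backgrounds. The kernels $\Delta_i$ remain covariances. Apply Eq. (13) with $W=0$, $h=Jm-\Gamma m$, $\gamma=\Gamma$ and $d=\Delta$. The cumulants multiplying $\delta h$, $\delta\Gamma$ and $\delta\Delta$ are bounded by Lemma 1. They vanish when the later of the added times is at least $t$, because it belongs to a kick that acts after all observations. Since $J$, $S$ and $Q$ have bounded operator norms, Eq. (B1) follows. The same argument applies at any fixed $J$, with the Euclidean norm in place of the mean-square norm.

For existence, put $\ell=\sup|\phi'|$ and $\lambda=1+4c_2\ell^2t_*$. Suppose that $|R_{0,j}(t,s)|\le2\ell e^{\lambda(t-s)}$ for all $j$. Then $|\Gamma_i(t,s)|\le2c_2\ell e^{\lambda(t-s)}$. The pathwise response of $x_i$ to a kick at time $s$ satisfies

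$$
v(t)=e^{-(t-s)}+\int_s^tdr\,e^{-(t-r)}\int_s^rdr'\,\Gamma_i(r,r')\phi'(x_i(r'))v(r').
$$

Hence $\bar v=\sup_te^{-\lambda(t-s)}|v(t)|$ obeys

$$
\bar v\le1+\frac{2c_2\ell^2t_*}{\lambda}\,\bar v\le1+\frac{\bar v}{2}.
$$

So $\bar v\le2$, and the map $\mathcal M$ preserves the assumed bound on the response. The other moments are bounded because $\phi$ is bounded. By Eq. (B1), the iteration of $\mathcal M$ starting from $y=0$ converges, and its limit is the only bounded fixed point. The bounds on this fixed point are independent of $N$ and $J$.

## Appendix C: Integration by parts

We use the following result of Bandeira and van Handel (Ref. [17], Corollary 3.12 and Remark 3.13). Let $H$ be a symmetric $n\times n$ matrix with independent centered entries on and above the diagonal. Suppose $|H_{ij}|\le\sigma_*$ and $\max_i\sum_j\mathbb EH_{ij}^2\le\sigma^2$. Then, for a universal constant $c$ and all $z\geq0$,

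$$
\Pr(\|H\|\ge c\sigma+z)\le n\,e^{-z^2/(c\sigma_*^2)}.
$$

Truncate the entries of $X$ at $N^{-1/4}$ and recenter them. By (A3), the truncation is inactive with probability $1-O(N^{-q})$, and the recentering is $O(N^{-q})$, for every $q$. Apply the bound to the symmetric dilations of the upper and lower triangular parts. We obtain a constant $M_0$ such that

$$
\Pr(\|X\|>M_0)=O(N^{-q})\ \text{ for every }q,\qquad\mathbb E\|X\|^2\le c. \tag{C1}
$$

The second statement uses $\|X\|\le|X|$ on the rare event. We take $M=M_0+c_0$.

*Proof of Lemma 3.* Put $\bar U=\mathbf 1_\Omega U$. For an unordered pair $e=\{i,j\}$, let $X_e$, $\bar U_e$ and $\partial_e$ collect the one or two entries belonging to $e$. Let $\mathbb E_e$ average over $X_e$, and put $D_e=1-\mathbb E_e$. Let $J^e$ be $J$ with $X_e$ replaced by an independent copy $X'_e$.

The set $\Omega$ is convex. Thus Taylor's formula holds between $J$ and $J^e$, with the bounds (21), whenever both lie in $\Omega$. The complementary event has probability $O(N^{-q})$, and $|\bar U_{ij}|\le c$ everywhere. By Hölder's inequality, this event contributes $o(1)$ to all the sums below, so we omit it.

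Decompose

$$
\sum_{ij}X_{ij}\bar U_{ij}=\sum_eX_e\cdot\mathbb E_e\bar U_e+\sum_eX_e\cdot D_e\bar U_e . \tag{C2}
$$

*First sum.* Its terms $v_e=X_e\cdot\mathbb E_e\bar U_e$ satisfy $D_ev_e=v_e$. The $D_e$ are commuting orthogonal projections, so

$$
\begin{aligned}
\mathbb E\Big|\sum_ev_e\Big|^2&=\sum_{e,f}\mathbb E\,(D_fv_e)\cdot(D_ev_f)\le\sum_{e,f}\mathbb E|D_fv_e|^2\\
&\le\frac cN\sum_e\Big[\mathbb E|\bar U_e|^2+\sum_{f\ne e}\mathbb E|D_f\bar U_e|^2\Big].
\end{aligned}\tag{C3}
$$

The last step uses the independence of $X_e$ and $\mathbb E_e\bar U_e$. By the symmetry between $X_f$ and $X'_f$,

$$
\mathbb E|D_f\bar U_e|^2\le\mathbb E\Big[\mathbf 1_{\{|X_f|\le|X'_f|\}}\,\big|\bar U_e(J^f)-\bar U_e(J)\big|^2\Big].
$$

On this event, the increment of $X_f$ is at most $2|X'_f|$, and $X'_f$ is independent of $J$. Expanding to second order around $J$ gives

$$
\mathbb E|D_f\bar U_e|^2\le c\sum_{p=1}^2N^{-p}\,\mathbb E\,\mathbf 1_\Omega|\partial_f^pU_e|^2+cN^{-3}.
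$$

By Eq. (21), the sum over $e$ and $f$ is at most $cN$. Also $\sum_e|\bar U_e|^2\le cN$. Hence Eq. (C3) is bounded by a constant.

*Second sum.* Let $\mathbb E'$ average over $X'_e$. On $\Omega$, Taylor's formula gives

$$
D_e\bar U_e=(X_e\cdot\partial_e)U_e-\tfrac12\,\mathbb E'\big[(X'_e-X_e)\cdot\partial_e\big]^2U_e+O\big(|X_e|^3+N^{-3/2}\big).
$$

Multiply by $X_e$ and sum over $e$. The remainder consists of $O(N^2)$ terms of root mean square $O(N^{-2})$, so it is $\approx0$. The second derivatives appear with coefficient matrices $w$ satisfying $\mathbb E|w|^2\le c/N$. Since $\|w\|\le|w|$, these terms are $\approx0$ by Eq. (22).

What remains is

$$
\sum_{ij}\big(X_{ij}^2\,\partial_{ij}+\mathbf 1_{i\ne j}X_{ij}X_{ji}\,\partial_{ji}\big)U_{ij}.
$$

Let $w$ be either of the matrices $X_{ij}^2-S_{ij}$ or $\mathbf 1_{i\ne j}X_{ij}X_{ji}-Q_{ij}$. Then $\sqrt Nw$ is centered and satisfies the conditions imposed on $X$ in (A3). Hence $\mathbb E|w|^2\le c$, and Eq. (C1) gives $\mathbb E\|w\|^2\le c/N$. By Eq. (22), the coefficients may be replaced by $S_{ij}$ and $Q_{ij}$. ∎

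## Appendix D: Sharpness

Take $\phi=\tanh$, no external inputs, and two populations of size $N/2$. Neurons $j$ in the first have standard Gaussian initial conditions and receive no connections. Neurons $a$ in the second start at zero and receive independent centered Gaussian weights $J_{aj}$, of variance $1/N$, from the first. Then

$$
x_a(t)=\sum_jJ_{aj}Y_j,\qquad Y_j=\int_0^tds\,e^{-(t-s)}\phi(x_j(s)).
$$

The $Y_j$ are i.i.d., bounded and symmetric, with variance $v>0$. For distinct $a_1,\dots,a_n$,

$$
K(x,\dots,x)_{a_1\cdots a_n}=\kappa_n(Y)\sum_jJ_{a_1j}\cdots J_{a_nj}.
$$

Its mean square is $\kappa_n(Y)^2N^{1-n}/2$. The size in Eq. (6) is therefore attained whenever $\kappa_n(Y)\ne0$.

For the error, take $n=1$ and $f=\cos x(t)$. The tree formula gives $e^{-v/4}$, whereas

$$
\langle\cos x_a(t)\rangle=\prod_j\langle\cos(J_{aj}Y_j)\rangle=\exp\Big(-\frac v2\sum_jJ_{aj}^2\Big)+O\Big(\sum_jJ_{aj}^4\Big).
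$$

The sum $\sum_jJ_{aj}^2$ has mean $1/2$ and asymptotically Gaussian fluctuations of variance $1/N$. Each of these $N/2$ entries thus has an error of order $N^{-1/2}$, and the left side of Eq. (5) stays bounded away from zero.

## References

[1] H. Sompolinsky, A. Crisanti, and H. J. Sommers, Chaos in random neural networks, Phys. Rev. Lett. **61**, 259 (1988).

[2] X. Shen and Y. Hu, Covariance spectrum in nonlinear recurrent neural networks, arXiv:2508.05288.

[3] A. J. Wakhloo, Solution of a chaotic neural network at fixed connectivity, arXiv:2604.24141.

[4] D. G. Clark, Linear equivalence of nonlinear recurrent neural networks, arXiv:2604.23489 (version of November 2026).

[5] A. J. Wakhloo and S. Mizera, Connectivity from activity in spiking neural networks, arXiv:2611.21592.

[6] B. Bravi, P. Sollich, and M. Opper, Extended Plefka expansion for stochastic dynamics, J. Phys. A **49**, 194003 (2016).

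[7] R. Price, A useful theorem for nonlinear devices having Gaussian inputs, IRE Trans. Inf. Theory **4**, 69 (1958).

[8] D. C. Brydges and T. Kennedy, Mayer expansions and the Hamilton–Jacobi equation, J. Stat. Phys. **48**, 19 (1987).

[9] A. Abdesselam and V. Rivasseau, Trees, forests and jungles: a botanical garden for cluster expansions, Lect. Notes Phys. **446**, 7 (1995).

[10] V. P. Leonov and A. N. Shiryaev, On a method of calculation of semi-invariants, Theory Probab. Appl. **4**, 319 (1959).

[11] D. J. Thouless, P. W. Anderson, and R. G. Palmer, Solution of 'Solvable model of a spin glass', Philos. Mag. **35**, 593 (1977).

[12] T. Plefka, Convergence condition of the TAP equation for the infinite-ranged Ising spin glass model, J. Phys. A **15**, 1971 (1982).

[13] J.-C. Mourrat, Hamilton–Jacobi equations for mean-field disordered systems, Ann. H. Lebesgue **4**, 453 (2021).

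[14] J. A. Mingo and R. Speicher, Sharp bounds for sums associated to graphs of matrices, J. Funct. Anal. **262**, 2272 (2012).

[15] G. K. Ocker, K. Josić, E. Shea-Brown, and M. A. Buice, Linking structure and activity in nonlinear spiking networks, PLoS Comput. Biol. **13**, e1005583 (2017).

[16] M. Arnese and K. Hu, Quantitative propagation of chaos and universality for asymmetric Langevin spin glass dynamics, arXiv:2604.05234.

[17] A. S. Bandeira and R. van Handel, Sharp nonasymptotic bounds on the norm of random matrices with independent entries, Ann. Probab. **44**, 2479 (2016).
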